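\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\title{Wheel-free graphs are Pollyanna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A wheel consists of an induced cycle of length at least four and a further vertex with at least three neighbours on that cycle. A class of graphs is Pollyanna if its intersection with every $\chi$-bounded class is polynomially $\chi$-bounded.

Trotignon conjectured that wheel-free graphs are $\chi$-bounded. This was disproved by Davies and by Pournajafi and Trotignon. Chudnovsky, Cook, Davies and Oum then asked whether wheel-free graphs are at least Pollyanna.

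We show that they are. In fact, the least number of triangle-free induced subgraphs into which a wheel-free graph $G$ can be partitioned is exactly $\lceil \omega(G)/2\rceil$. Hence every $\chi$-bounded class of wheel-free graphs is linearly $\chi$-bounded. It is enough to exclude the wheels that contain a triangle. It is not enough to exclude the octahedron $K_{2,2,2}$, and the graphs which show this disprove two recent conjectures of Nguyen and Oum.
\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. We write $\chi(G)$ for the chromatic number of a graph $G$, and $\omega(G)$ for the maximum size of a clique in $G$. We say that $G$ is \emph{$H$-free} if no induced subgraph of $G$ is isomorphic to $H$. All classes of graphs are assumed to be closed under isomorphism and under taking induced subgraphs.

Following Gy\'arf\'as \cite{Gyarfas}, a class is \emph{$\chi$-bounded} if some non-decreasing function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all its members $G$. The class is \emph{polynomially} or \emph{linearly} $\chi$-bounded if $f$ can be taken to be a polynomial or a linear function, respectively. Esperet \cite{Esperet} asked whether every $\chi$-bounded class is polynomially $\chi$-bounded. Bria\'nski, Davies and Walczak \cite{BDW} showed that the answer is no. Their proof builds on graphs of Carbonero, Hompe, Moore and Spirkl \cite{CHMS}, which have clique number three and large chromatic number although all their triangle-free induced subgraphs are $4$-colourable.

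Chudnovsky, Cook, Davies and Oum \cite{CCDO} began the study of classes within which Esperet's question does have a positive answer. They call a class $\mathcal C$ \emph{Pollyanna} if $\mathcal C\cap\cG$ is polynomially $\chi$-bounded for every $\chi$-bounded class $\cG$. Their examples include bull-free graphs and bowtie-free graphs.

A \emph{hole} is an induced cycle of length at least four. A \emph{wheel} in $G$ consists of a hole and a vertex outside it, the \emph{centre}, with at least three neighbours in the hole. A graph with no wheel is \emph{wheel-free}. Trotignon \cite{Trotignon} conjectured that wheel-free graphs are $\chi$-bounded. Bousquet and Thomass\'e \cite{BT} proved this for wheel-free graphs that are also $K_{\ell,\ell}$-free (see also \cite{LLP}). Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c \cite{RTV} obtained a linear bound for wheel-free graphs with no induced subdivision of $K_{2,3}$. The conjecture itself is false: Davies \cite{Davies} and Pournajafi and Trotignon \cite{PT} showed that the Burling graphs, which are triangle-free and have unbounded chromatic number, are wheel-free. Chudnovsky, Cook, Davies and Oum \cite{CCDO} asked whether the class of wheel-free graphs is nevertheless Pollyanna.

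Our main result answers this question. We prove that the vertices of a wheel-free graph $G$ can be partitioned into $\lceil\omega(G)/2\rceil$ sets, each inducing a triangle-free graph. A largest clique already needs this many sets. Thus triangle-free examples are the only reason that Trotignon's conjecture fails, and every $\chi$-bounded class of wheel-free graphs is linearly $\chi$-bounded.

Nguyen and Oum \cite{NO} proposed that a linear bound should follow from a much weaker hypothesis. Let $\overline{mK_s}$ be the complete multipartite graph with $m$ parts of size $s$, and let $R(\cdot,\cdot)$ denote the Ramsey number. They conjectured that the $\overline{mK_2}$-free graphs in any $\chi$-bounded class form a linearly $\chi$-bounded class \cite[Conjecture 1.2]{NO}. More generally, they conjectured that the $\overline{mK_s}$-free graphs $G$ in any $\chi$-bounded class satisfy $\chi(G)\le C\cdot R(s,\omega(G)+1)$, where $C$ depends only on the class, $m$ and $s$ \cite[Conjecture 1.3]{NO}. The octahedron $K_{2,2,2}=\overline{3K_2}$ contains a wheel, so our result confirms the first conjecture for classes of wheel-free graphs. We also show that, in general, both conjectures are false for all $m\ge3$ and $s\ge 2$.

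\section{Preliminaries}

Let $G$ be a graph. A set $X\subseteq V(G)$ is \emph{connected} if it is non-empty and $G[X]$ is connected. Two disjoint sets of vertices are \emph{anticomplete} if no edge joins them. A \emph{clique cutset} is a clique $S$, possibly empty, such that $G\sm S$ has at least two components. In particular, a non-null graph with no clique cutset is connected. A graph is \emph{chordal} if it has no hole. The \emph{comparability graph} of a partial order joins each pair of distinct comparable elements.

We need three classical theorems. The last two are used only in Section \ref{section:octahedron}.

\begin{theorem}[Dirac \cite{Dirac}]\label{thm:dirac}
Let $a$ and $c$ be distinct non-adjacent vertices of a chordal graph $H$. Then $H$ has a clique $Y$, possibly empty, such that $a$ and $c$ belong to different components of $H\sm Y$.
\end{theorem}

\begin{theorem}[Erd\H{o}s \cite{Erdos}]\label{thm:erdos}
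For all positive integers $g$ and $n$, there is a graph with chromatic number $n$ and no cycle of length at most $g$.
\end{theorem}

\begin{theorem}[Mirsky \cite{Mirsky}]\label{thm:mirsky}
Every comparability graph $H$ satisfies $\chi(H)=\omega(H)$.
\end{theorem}

Let $G$ be connected and let $\rho\in V(G)$. A \emph{breadth-first order} from $\rho$ is constructed as follows. List $\rho$ first. While some vertex is unlisted, take the earliest listed vertex that has unlisted neighbours, and append all these neighbours in any order. We write $u<v$ if $u$ is listed before $v$. For $v\ne\rho$, let $p(v)$ be the earliest neighbour of $v$. Since $v$ is appended as a neighbour of $p(v)$, we have:
\begin{enumerate}[label=(B\arabic*)]
\item $p(v)<v$ for all $v\neq\rho$; and
\item if $\rho<u<v$, then $p(u)\le p(v)$.
\end{enumerate}

Let $\cA$ be a family of subsets of $V(G)$, with repetitions allowed. Its \emph{incidence graph} is the bipartite graph with one node for each vertex of $G$ and one node for each member of $\cA$, in which a vertex is joined to the members that contain it. We call $\cA$ \emph{acyclic} if its incidence graph is a forest. An acyclic family stays acyclic if we add a one-element set, or if we replace a member by the parts of a partition of that member.

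Finally, we define the class that we work with. A wheel \emph{contains a triangle} if its centre is adjacent to two consecutive vertices of its hole. Let $\cW$ be the class of graphs in which no wheel contains a triangle. Every wheel-free graph and every triangle-free graph belongs to $\cW$.

\section{The Main Result}

We prove the partition theorem for the whole of $\cW$, and for every bound $r\ge2$ on the clique number of the parts.

\begin{theorem}\label{thm:main}
Let $G\in\cW$ and let $r\ge2$ be an integer. Then $V(G)$ can be partitioned into $\lceil\omega(G)/r\rceil$ sets, each inducing a graph with clique number at most $r$.
\end{theorem}

No graph has such a partition with fewer sets. In the language of Cai and Corneil \cite{CaiCorneil}, the theorem says that the graphs in $\cW$ are $r$-perfect for every $r\ge2$. Taking $r=2$ and colouring the sets with disjoint palettes gives the following.

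\begin{corollary}\label{cor:pollyanna}
If $G\in\cW$ and every triangle-free induced subgraph of $G$ has chromatic number at most $\tau$, then
$$\chi(G)\le\tau\left\lceil\frac{\omega(G)}{2}\right\rceil.$$
Consequently, $\cG\cap\cW$ is linearly $\chi$-bounded for every $\chi$-bounded class $\cG$, and the class of wheel-free graphs is Pollyanna.
\end{corollary}

The plan of the proof comes from the work of Cameron, Sintiari and Spirkl \cite{CSS} on Scott's conjecture. They fix a maximal complete multipartite subgraph, called a template after Kierstead and Penrice \cite{KP}. They then show that a path attaching to the template in too many places produces a forbidden subgraph. This yields a small cutset, which cannot exist in the highly connected graph to which they have passed.

Our templates are the maximal cliques, and we obtain cutsets from them in two ways. First, a vertex with two neighbours in a template that does not contain it gives a clique cutset. Second, in a graph with no clique cutset, we discard one vertex from each template and show that the resulting sets are joined to each other only at cut vertices of their incidence graph. The second step takes the place of the connectivity argument in \cite{CSS}. That argument cannot be applied to the graph itself, since there are highly connected wheel-free graphs with unbounded chromatic number. We choose the discarded vertices using a breadth-first order. Such orders were applied to wheel-free graphs, for a different purpose, by Aboulker, Charbit, Trotignon and Vu\v{s}kovi\'c \cite{ACTV}.

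Section \ref{section:attach} describes how vertices and paths attach to templates, and Section \ref{section:main} contains the proof of Theorem \ref{thm:main}. In Section \ref{section:octahedron} we disprove the conjectures of Nguyen and Oum.

\section{Attaching to a maximal clique}\label{section:attach}

From now on, a \emph{template} of $G$ is an inclusion-wise maximal clique of $G$. We begin with paths that start at a common neighbour of two adjacent vertices.

\begin{lemma}\label{lem:path}
Let $G\in\cW$, let $uv\in E(G)$, and let $q_0q_1\cdots q_k$ be an induced path in $G\sm\{u,v\}$ such that $q_0$ is adjacent to both $u$ and $v$. If each of $u$ and $v$ has a neighbour in $\{q_1,\dots,q_k\}$, then $q_1$ is adjacent to both $u$ and $v$.
\end{lemma}

\begin{proof}
Let $i\ge1$ be least such that $q_i$ is adjacent to $u$, and let $j\ge1$ be least such that $q_j$ is adjacent to $v$. By symmetry we may assume that $i\le j$. If $j\ge2$, then $vq_0q_1\cdots q_jv$ is a hole. It contains the three neighbours $v,q_0,q_i$ of $u$, and $v,q_0$ are consecutive on it. This is impossible since $G\in\cW$. Hence $i=j=1$.
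\end{proof}

The next lemma is known for wheel-free graphs (see \cite{DRTV}). We include a proof because we need it for $\cW$.

\begin{lemma}\label{lem:vertex}
Let $G\in\cW$ have no clique cutset, and let $K$ be a template of $G$. Then every vertex outside $K$ has at most one neighbour in $K$. In particular, two distinct templates share at most one vertex.
\end{lemma}

\begin{proof}
Suppose that $c\notin K$ has distinct neighbours $u,v\in K$. By the maximality of $K$, some $a\in K$ is non-adjacent to $c$. Let $Z$ be the set of common neighbours of $u$ and $v$, so that $a,c\in Z$. A hole in $G[Z]$ would form, with centre $u$, a wheel containing a triangle. So $G[Z]$ is chordal, and by Theorem \ref{thm:dirac} there is a clique $Y\subseteq Z$ such that $a$ and $c$ lie in different components of $G[Z\sm Y]$.

The set $Y\cup\{u,v\}$ is a clique, and hence not a cutset. Therefore $G\sm(Y\cup\{u,v\})$ contains an induced path $q_0\cdots q_k$ with $q_0=a$ and $q_k=c$. If $i<k$ and $q_i\in Z$, then Lemma \ref{lem:path}, applied to $q_i\cdots q_k$, shows that $q_{i+1}\in Z$. Thus the whole path lies in $Z\sm Y$, contrary to the choice of $Y$.

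For the last statement, let $K'\ne K$ be a template. Some vertex of $K'$ lies outside $K$, and this vertex is adjacent to all of $K\cap K'$.
\end{proof}

Our last lemma says that two intersecting templates cannot be linked by two anticomplete sets.

\begin{lemma}\label{lem:two}
Let $G\in\cW$ have no clique cutset. Let $K_1,K_2$ be distinct templates with a common vertex $y$, and let $x_i\in K_i\sm\{y\}$ for $i=1,2$. Let $C$ and $R$ be disjoint, anticomplete, connected subsets of $V(G)\sm\{y,x_1,x_2\}$. If $C$ meets both $K_1$ and $K_2$, then at least one of $x_1,x_2$ has no neighbour in $R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vertex}, we have $K_1\cap K_2=\{y\}$, and $y$ is the only neighbour of $x_2$ in $K_1$. So $x_1$ and $x_2$ are distinct and non-adjacent.

Let $Q=q_0\cdots q_k$ be a shortest path in $G[C]$ from a vertex of $K_1$ to a vertex of $K_2$. Then $Q$ is induced, $k\ge1$, the only vertex of $Q$ in $K_1$ is $q_0$, and the only vertex of $Q$ in $K_2$ is $q_k$. Suppose that $x_1$ has a neighbour in $\{q_1,\dots,q_k\}$. Since $y$ is adjacent to $q_k$, Lemma \ref{lem:path} shows that $q_1$ is adjacent to both $x_1$ and $y$. Then $q_1\in K_1$ by Lemma \ref{lem:vertex}, a contradiction. So $q_0$ is the only neighbour of $x_1$ in $Q$. In the same way, $q_k$ is the only neighbour of $x_2$ in $Q$. Hence $x_1q_0\cdots q_kx_2$ is an induced path.

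If both $x_1$ and $x_2$ have neighbours in $R$, then they are also joined by an induced path with interior in $R$. As $R$ is anticomplete to $C$, the two paths together form a hole. This hole does not contain $y$, and it contains the neighbours $x_1,q_0,q_k,x_2$ of $y$. Since $x_1$ and $q_0$ are consecutive on it, this contradicts $G\in\cW$.
\end{proof}

\section{Proof of the main theorem}\label{section:main}

To handle clique cutsets, we allow one clique to be coloured in advance. The argument also works when each vertex has its own list of colours. Call an assignment of colours to vertices \emph{$r$-good} if no clique contains more than $r$ vertices of the same colour. Theorem \ref{thm:main} is the case of the following in which $t=\lceil\omega(G)/r\rceil$, all lists equal $\{1,\dots,t\}$, and $J=\emptyset$.

\begin{theorem}\label{thm:details}
Let $r\ge2$ and $t\ge1$ be integers, and let $G\in\cW$ satisfy $\omega(G)\le rt$. For each $v\in V(G)$, let $L(v)$ be a set of $t$ colours. Let $J$ be a clique of $G$, possibly empty. Then every $r$-good colouring of $J$ from the lists $L$ extends to an $r$-good colouring of $G$ from the lists $L$.
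\end{theorem}

\begin{proof}
We use induction on $|V(G)|$, and may assume that $|V(G)|\ge1$.

Suppose first that $G$ has a clique cutset $S$. Then $G$ is the union of two proper induced subgraphs $G_1,G_2$ with $V(G_1)\cap V(G_2)=S$. Every clique of $G$ lies in one of them, so we may assume that $J\subseteq V(G_1)$. By induction, the colouring of $J$ extends to an $r$-good colouring of $G_1$. Its restriction to $S$ is $r$-good, and extends to $G_2$, again by induction. The resulting colouring of $G$ is $r$-good.

We may therefore assume that $G$ has no clique cutset. Let $K_0$ be a template containing $J$. We extend the given colouring to $K_0$, one vertex at a time. At each step at most $rt-1$ vertices of $K_0$ have been coloured, so at most $t-1$ colours have been used $r$ times, and some other colour is available in the list of the next vertex. Thus we obtain an $r$-good colouring of $K_0$.

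Choose $\rho\in K_0$ and a breadth-first order from $\rho$. For each template $K$, let $x(K)$ be its earliest vertex. Let $\cA_0$ be the family consisting of $K_0$ and, for each template $K\ne K_0$, the set $K\sm\{x(K)\}$.

\begin{claim}\label{cl:acyclic}
The family $\cA_0$ is acyclic.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:acyclic}.}
Suppose that the incidence graph of $\cA_0$ has a cycle. Let $y$ be the earliest vertex of $G$ on this cycle, and let $C$ be the set of all other vertices of $G$ on it. The two members of $\cA_0$ next to $y$ on the cycle come from distinct templates $K_1$ and $K_2$. Since all members of $\cA_0$ are cliques, $C$ is connected in $G$. Moreover, $C$ meets both $K_1$ and $K_2$.

Write $x_i=x(K_i)$ for $i=1,2$. The only member of $\cA_0$ containing $\rho=x(K_0)$ is $K_0$, so $\rho$ is not on the cycle. It follows from the definition of $\cA_0$ that $x_1,x_2<y$. In particular, $x_1,x_2\notin C$. Also $x_1\ne x_2$, by Lemma \ref{lem:vertex}. Define
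$$R=\{v\in V(G): v<p(y)\}.$$
The set $R$ contains no vertex of $C\cup\{y\}$, by (B1). It contains neither $x_1$ nor $x_2$, since these are neighbours of $y$. If $w\in C$, then $p(w)\ge p(y)$ by (B2), so $w$ has no neighbour in $R$. Thus $R$ is anticomplete to $C$.

Let $i\in\{1,2\}$ be such that $x_i\ne\rho$. By (B2), we have $p(x_i)\le p(y)$. If equality holds, then $p(x_i)$ is adjacent to both $x_i$ and $y$, and so belongs to $K_i$ by Lemma \ref{lem:vertex}. This is impossible, because $p(x_i)<x_i$ and $x_i$ is the earliest vertex of $K_i$. Hence $p(x_i)\in R$.

At least one of $x_1,x_2$ differs from $\rho$, so $R$ is non-empty. Then $\rho\in R$, and $R$ is connected by (B1). It follows that both $x_1$ and $x_2$ differ from $\rho$, and so both have a neighbour in $R$. This contradicts Lemma \ref{lem:two}, and proves Claim \ref{cl:acyclic}.
\medskip

Claim \ref{cl:acyclic} splits each template other than $K_0$ into two parts, one of which is a single vertex. The next claim lets us change the sizes of the parts.

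\begin{claim}\label{cl:resplit}
Let $\cA$ be an acyclic family, let $A$ and $B$ be disjoint non-empty members of $\cA$, and let $a,b$ be positive integers with $a+b=|A\cup B|$. Then $A\cup B$ has a partition into sets $A',B'$ of sizes $a,b$ such that replacing $A,B$ by $A',B'$ leaves the family acyclic.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:resplit}.}
Let $F$ be the forest obtained from the incidence graph of $\cA$ by deleting the nodes $A$ and $B$. Let $c$ be the number of components of $F$ that contain a vertex of $A\cup B$. In the incidence graph of $\cA$, contract each of these components to a single node and delete all other components of $F$. The result is a forest with $c+2$ nodes and $a+b$ edges, so $c\ge a+b-1$. Hence at most one pair of vertices of $A\cup B$ lies in a common component of $F$.

Choose $A'$ and $B'$ of the required sizes so that this pair, if it exists, has one vertex in each. Now every component of $F$ contains at most one vertex of $A'$ and at most one vertex of $B'$, and at most one component meets both sets. So adding the nodes $A'$ and $B'$ to $F$ creates no cycle. This proves Claim \ref{cl:resplit}.
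\medskip

\begin{claim}\label{cl:pieces}
Each template $K\ne K_0$ can be partitioned into at most $r$ sets of size at most $t$, in such a way that all these sets together with $K_0$ form an acyclic family.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:pieces}.}
Add to $\cA_0$ the set $\{x(K)\}$ for each template $K\ne K_0$. By Claim \ref{cl:acyclic}, the resulting family is acyclic. Since $G$ is connected, each template $K\neq K_0$ has at least two vertices. For each such $K$ in turn, apply Claim \ref{cl:resplit} to the members $\{x(K)\}$ and $K\sm\{x(K)\}$, with
$$a=\min\{t,|K|-1\}\qquad\text{and}\qquad b=|K|-a.$$
Then $a\le t$. Also $b\le(r-1)t$, because $|K|\le rt$ and $r\ge2$. Finally, partition each set of size $b$ obtained in this way into at most $r-1$ sets of size at most $t$. The family is acyclic throughout. This proves Claim \ref{cl:pieces}.
\medskip

We call the sets given by Claim \ref{cl:pieces} \emph{pieces}. Consider the incidence forest of the family consisting of $K_0$ and the pieces. Root the component containing the node $K_0$ at that node. Root every other component at a vertex of $G$, and give this vertex any colour from its list.

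Now process the pieces in order of their distance from the root of their component. When a piece is reached, its parent in the forest is its only coloured vertex. The piece has at most $t$ vertices and the lists have size $t$, so we can colour its other vertices from their lists in such a way that all vertices of the piece have distinct colours.

This colours all of $G$. Each template other than $K_0$ is a union of at most $r$ pieces, so it contains at most $r$ vertices of each colour. The same holds for $K_0$ by construction. Since every clique lies in a template, the colouring is $r$-good.
\end{proof}

The condition $r\ge2$ in Theorem \ref{thm:main} is necessary, as the odd holes and the Burling graphs show. The bound in Corollary \ref{cor:pollyanna} is attained by complete graphs of even order, with $\tau=2$.

It is also necessary in Theorem \ref{thm:main} to exclude infinitely many wheels. Erd\H{o}s and Hajnal \cite{EH} constructed $3$-uniform hypergraphs with arbitrarily large girth and chromatic number. Replacing each hyperedge by a triangle gives graphs with clique number three and no short holes, which cannot be partitioned into a bounded number of triangle-free induced subgraphs.

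\section{Excluding only the octahedron}\label{section:octahedron}

Every graph in $\cW$ is $K_{2,2,2}$-free. We now show that Corollary \ref{cor:pollyanna} does not extend to all $K_{2,2,2}$-free graphs, even if ``linear'' is weakened to ``polynomial of a fixed degree''.

Let $\cG_k$ be the class of graphs that are the union of $k$ comparability graphs on a common vertex set; such unions were studied by Dumitrescu and T\'oth \cite{DT}. The class $\cG_k$ is closed under taking induced subgraphs. Applying Theorem \ref{thm:mirsky} to each of the $k$ graphs and taking the product of the colourings, we obtain
\begin{equation}\label{eq:power}
\chi(G)\le\omega(G)^k\qquad\text{for all }G\in\cG_k.
\end{equation}
So $\cG_k$ is $\chi$-bounded. Our construction adds edges between the ends of directed paths in a sparse oriented graph, a device also used in \cite{BDW,CHMS}.

\begin{theorem}\label{thm:octahedron}
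For all integers $k\ge1$ and $a\ge2$, there is a $K_{2,2,2}$-free graph $G\in\cG_k$ with $\omega(G)=a$ and $\chi(G)=a^k$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:erdos}, there is a graph $D$ with $\chi(D)=a^k$ and no cycle of length at most $3a$. Fix a proper colouring of $D$ whose colours are the vectors in $\{1,\dots,a\}^k$. The \emph{type} of an edge of $D$ is the first coordinate $i$ in which the colours of its ends differ. Direct the edge towards the end whose $i$th coordinate is larger.

Write $u\prec_i v$ if $D$ has a directed path of positive length from $u$ to $v$, all of whose edges have type $i$. The $i$th coordinate strictly increases along such a path. Hence the path has at most $a-1$ edges, and $\prec_i$ is a strict partial order whose chains have at most $a$ elements. Let $G$ be the union of the comparability graphs of $\prec_1,\dots,\prec_k$. Then $G\in\cG_k$. Since $D$ is a subgraph of $G$, we have $\chi(G)\ge a^k$.

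Any two vertices are joined in $D$ by at most one path with at most $a-1$ edges, as $D$ has no short cycle. So each edge of $G$ arises from a unique directed path of $D$, which we call its \emph{witness}. We give the edge the type of its witness.

\begin{claim}\label{cl:type}
The three edges of any triangle of $G$ have the same type.
\end{claim}

\noindent\textit{Proof of Claim \ref{cl:type}.}
Let $u,v,w$ be the vertices of the triangle. The union of the three witnesses is connected and has fewer than $3a$ edges, so it is a tree. In this tree the three witnesses have a common vertex $z$, and each witness is the union of the paths from its two ends to $z$. We may assume that $u\ne z$ and $v\ne z$. Then the witness of $uv$ shares an edge with the witness of $uw$, and also with the witness of $vw$. This proves Claim \ref{cl:type}.
\medskip

In a complete graph, and also in $K_{2,2,2}$, any two edges are linked by a sequence of edges in which consecutive terms lie in a common triangle. By Claim \ref{cl:type}, all edges of such a subgraph of $G$ have the same type. In particular, every clique of $G$ is a chain of some $\prec_i$, so $\omega(G)\le a$. Together with \eqref{eq:power} and $\chi(G)\ge a^k$, this gives $\omega(G)=a$ and $\chi(G)=a^k$.

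Suppose that a set $X$ induces a copy of $K_{2,2,2}$ in $G$, and let $i$ be the type of its edges. Two distinct vertices of $X$ are then adjacent if and only if they are comparable in $\prec_i$. Let $w$ be a $\prec_i$-minimal element of $X$. Its four neighbours in $X$ lie above $w$, and they induce a four-cycle. Let $c$ be $\prec_i$-maximal among these four vertices, and let $b,b'$ be its two neighbours on the four-cycle. Then
$$w\prec_i b\prec_i c\qquad\text{and}\qquad w\prec_i b'\prec_i c.$$
So each of $b$ and $b'$ lies on a directed path of type $i$ from $w$ to $c$. There is only one such path, and therefore $b$ and $b'$ are comparable. But they are non-adjacent, a contradiction.
\end{proof}

\begin{corollary}\label{cor:NO}
Let $m\ge3$ and $s\ge2$. There is no constant $C$ such that $\chi(G)\le C\cdot R(s,\omega(G)+1)$ for every $\overline{mK_s}$-free graph $G$ in the $\chi$-bounded class $\cG_s$. In particular, the $\overline{mK_2}$-free graphs in $\cG_2$ do not form a linearly $\chi$-bounded class.
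\end{corollary}

\begin{proof}
The graph $\overline{mK_s}$ has $K_{2,2,2}$ as an induced subgraph, so the graphs given by Theorem \ref{thm:octahedron} with $k=s$ are $\overline{mK_s}$-free. They have clique number $a$ and chromatic number $a^s$, where $a$ is arbitrarily large. On the other hand, $R(s,a+1)\le\binom{a+s-1}{s-1}\le(a+1)^{s-1}$. The last statement is the case $s=2$.
\end{proof}

The construction produces induced complete bipartite graphs, so it does not decide the case $m=2$ of either conjecture. In particular, we do not know whether every $\chi$-bounded class of $C_4$-free graphs is linearly $\chi$-bounded. We also do not know whether, for wheel-free graphs, the product in Corollary \ref{cor:pollyanna} can be replaced by a bound of the form $\omega(G)+g(\tau)$.

\end{document}
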